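# Lifting Siegel cusp forms at small primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit weight, independent of the level and of the prime $p$, above which every Siegel cusp form modulo $p$ of genus $g$ lifts to characteristic zero. In genus 2, all cusp forms of weight at least 4 lift, for every $p$. The natural extension to all genera, that weight at least $g+2$ always suffices, is false: at every level $n\ge3$ prime to 3 there is a cusp form modulo 3 of genus 3 and weight 6 that does not lift.

Katz proved that elliptic modular forms modulo $p$ of weight at least 2 lift to characteristic zero [Kz, Th. 1.7.1]. Stroh [St] treated cusp forms of weight $k\ge g+2$ when $g=2$, $p>2$ and when $g=3$, $p>5$. Lan and Suh [LS] extended this to every genus for $p\ge g(g+1)/2$. Ghitza and Mullane [GM] then studied non-cuspidal forms under the same hypothesis, and Alexandre [Al1] studied vector-valued weights for $p>g^2$. All these results rest on the Deligne–Illusie decomposition [DI], which forces $p$ to be large. This note concerns the small primes. The positive result uses Frobenius amplitude, in the spirit of Arapura [Ar]. The counterexample is suggested by Petrov's description of the first obstruction to decomposing the de Rham complex [P1].

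## 1. Statement of results

Fix $g\ge2$ and $n\ge3$, and put $d=g(g+1)/2$. Let $\overline{\mathcal A}_{g,n}$ be a smooth projective toroidal compactification, over $\mathbb Z[1/n]$, of the Siegel variety of principal level $n$. We take its boundary $D$ to have simple normal crossings. Let $E$ be the bundle of invariant 1-forms of the universal semi-abelian scheme $G$, and let $\omega=\det E$. For a $\mathbb Z[1/n]$-module $M$, set
$$\mathrm{Cusp}(n,k,M)=H^0\big(\overline{\mathcal A}_{g,n},\,\omega^k(-D)\otimes M\big).$$
This does not depend on the compactification [FC, V.1.9]. We study the base change map
$$\beta:\ \mathrm{Cusp}(n,k,\mathbb Z[1/n])\otimes M\longrightarrow \mathrm{Cusp}(n,k,M).$$
Put
$$u_p=\frac{p-1}{p-2}\quad(p\text{ odd}),\qquad u_2=\frac{9+\log_2 g}{2}.$$

**Theorem 1.1.** *Let $k>g+1$. Assume that each prime $p$ with $M[p]\neq0$ satisfies at least one of the conditions*

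1. *$p\ge d-1$;*
2. *$k>g+1+3u_p(d-1)$.*

*Then $\beta$ is an isomorphism.*

The proof is in Section 3. Since $u_p\le 2<u_2$ for odd $p$, the theorem has the following special cases.

**Corollary 1.2.** *For every $n\ge3$, the map $\beta$ is an isomorphism in each of these cases:*

- *$g=2$, $k\ge4$, and $M$ is arbitrary;*
- *$g=3$, $k\ge5$, and $M$ has no $6$-torsion;*
- *$g$ is arbitrary, $k>3g^2+4g-5$, and $M$ has no $2$-torsion;*
- *$g$ and $M$ are arbitrary, and $k>g+1+\frac32(9+\log_2g)(d-1)$.*

The first case removes the torsion hypothesis from Stroh's theorem in genus 2. In genus 3 that hypothesis cannot be removed.

**Theorem 1.3.** *Let $g=3$, $k=6$, $M=\mathbb F_3$, and let $n\ge3$ be prime to $3$. Then $\beta$ is not surjective. The dimension of its cokernel is at least the number of geometric components of $\overline{\mathcal A}_{3,n}\times\operatorname{Spec}\mathbb F_3$.*

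We prove this in Section 4. We know of no earlier example of this kind with $k\ge g+2$ and $n\ge3$.

**Remark 1.4.** Theorem 1.3 shows that small primes require a bound on the weight stronger than $k>g+1$. We do not determine the best such bound, and we do not expect condition 2 to be optimal. In particular, for $g=3$ and $p\in\{2,3\}$, the weights $k\ge5$ not covered by condition 2 remain undecided here, apart from $(p,k)=(3,6)$.

## 2. Ampleness and vanishing

From now on $p\nmid n$. Let $X$ be the fibre of $\overline{\mathcal A}_{g,n}$ over $\mathbb F_p$, let $F$ be its Frobenius, and put $\Omega^i=\Omega^i_X(\log D)$. We write $W\omega^t$ for $W\otimes\omega^t$.

A representation $V$ of $\mathrm{GL}_g$ defines a bundle $V(E)$. We say that it has *degree* $w$ if the scalars act by $t\mapsto t^w$. Thus $E$ has degree 1, $\omega$ has degree $g$, and $F^*$ multiplies degrees by $p$.

### 2.1. Toroidal compactifications

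We use four known facts.

**(a)** The Kodaira–Spencer map identifies $\Omega^1$ with $S^2E$, and the dualizing sheaf of $X$ is $\omega^{g+1}(-D)$ [FC]. Hence $H^i(X,\omega^k(-D))$ is dual to $H^{d-i}(X,\omega^{g+1-k})$.

**(b)** The bundle $\omega$ is the pullback of an ample line bundle under the birational map $\pi:X\to X^*$ to the minimal compactification. There is an effective divisor $D'$ supported on $D$ such that $\omega(-tD')$ is ample for all small $t>0$ [FC, V.2.5, V.5.8].

**(c)** One has $R^i\pi_*(V(E)(-D))=0$ for all $V$ and all $i>0$, in every characteristic prime to $n$ [L, Th. 3.9]. By duality and Serre vanishing on $X^*$, it follows that
$$H^j(X,V(E)\,\omega^{-m})=0\qquad\text{for } j<d \text{ and } m\gg0.\tag{1}$$

**(d)** The first de Rham cohomology extends to a symplectic bundle $H$ on $X$ with an integrable logarithmic connection. It sits in two exact sequences with Lagrangian subbundles [FC, VI.1], [GK, §6], [An]:
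$$0\to E\to H\to E^\vee\to0,\qquad 0\to F^*E^\vee\to H\to F^*E\to0.$$
These are the Hodge and conjugate filtrations. The second is horizontal, with the canonical connections on its outer terms.

### 2.2. Bundles of non-positive degree

**Lemma 2.1.** *Let $V$ have degree $w$. If $w<0$, then $V(E)$ has no nonzero section. If $w=0$, the Fourier expansion of any section at a zero-dimensional cusp is a constant fixed by $\mathrm{SL}_g(\mathbb F_p)$. In particular, there is no nonzero section if $w=0$ and $V^{\mathrm{SL}_g(\mathbb F_p)}=0$.*

*Proof.* Work on a component of $X_{\overline{\mathbb F}_p}$, at a zero-dimensional boundary stratum. The corresponding cone is generated by a basis $S_1,\dots,S_d$ of the lattice of integral symmetric matrices. Mumford's construction trivializes $E$ there, and a section is determined by its expansion $f(q_1,\dots,q_d)$.

Choose positive integers $s_i$ such that $S=\sum s_iS_i$ has determinant prime to $p$. Over the arc $q_i=q^{s_i}$, the abelian variety is $\mathbb G_m^g/q^{nS\mathbb Z^g}$. It is isogenous to the $g$-th power of a Tate curve, by an isogeny of degree $\det S$. The arc therefore factors through a complete modular curve $C\to X$ of level prime to $p$, on which $E\simeq\omega_C^{\oplus g}$. On $C$ we have $V(E)\simeq V\otimes\omega_C^w$. So $f(q^{s_1},\dots,q^{s_d})$ is zero if $w<0$, and constant if $w=0$.

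The admissible $(s_i)$ include all positive vectors in some residue class modulo $p$. A nonzero power series cannot vanish on all these arcs, since we can choose $(s_i)$ so that exactly one of its monomials has the least weight. Hence $f$ is zero, respectively constant.

Finally, the constant term is fixed by the level $n$ congruence subgroup of $\mathrm{SL}_g(\mathbb Z)$ [FC, V.1]. That subgroup surjects onto $\mathrm{SL}_g(\mathbb F_p)$. ∎

### 2.3. The de Rham complex

Put $\mathcal K=F_*\Omega^\bullet$. The Cartier isomorphism gives $\mathcal H^i(\mathcal K)\simeq\Omega^i$. Since $(X,D)$ lifts modulo $p^2$, we have [DI, 4.2.3], [EV, §10]
$$\tau_{<p}\,\mathcal K\simeq\bigoplus_{i<p}\Omega^i[-i].\tag{2}$$
The terms of the complex $\mathcal K\omega^{-m}$ are the sheaves $F_*(\Omega^i\omega^{-pm})$.

**Proposition 2.2.** *If $m\ge1$, $i<p$ and $i+j\le\min(p,d-1)$, then $H^j(X,\Omega^i\omega^{-m})=0$.*

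*Proof.* By (1), it suffices to deduce the statement for $m$ from the statement for $pm$. Let $a\le\min(p,d-1)$. We claim that
$$\mathbb H^a(\mathcal K\omega^{-m})\to\mathbb H^a(\tau_{\ge p}\mathcal K\omega^{-m})$$
is injective. As $\mathbb H^{a-1}(\tau_{\ge p}\mathcal K\omega^{-m})=0$, the claim and (2) finish the proof.

By the statement for $pm$, the source vanishes if $a<p$. If $a=p$, each class is represented by a closed section $f$ of $\Omega^p\omega^{-pm}$, and its image is the Cartier transform of $f$. This bundle has degree $p(2-gm)\le0$. By Lemma 2.1, $f$ is locally a combination of wedge products of the forms $d\log q_i$ with constant coefficients. The Cartier operator is injective on such forms. ∎

### 2.4. Positivity of the Hodge bundle

The next lemma is needed only for $p=2$. The use of the positive part of the Lie algebra follows Rössler [R] and Yuan [Y].

**Lemma 2.3.** *Let $C\to X$ be a morphism from a smooth complete curve, and let $Q$ be a quotient bundle of $E|_C$. Then $(p-1)\deg Q+\deg\omega|_C\ge0$.*

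*Proof.* After a Frobenius pullback, the Harder–Narasimhan quotients of $\operatorname{Lie}G=E^\vee|_C$ are strongly semistable [La, Th. 2.7]. Let $\mathfrak h$ be the part with positive slopes. Then $-\deg Q\le\deg\mathfrak h$.

The $p$-operation induces a linear map $F^*\mathfrak h\to\operatorname{Lie}G/\mathfrak h$, which vanishes by comparison of slopes. So $\mathfrak h$ is the Lie algebra of a finite flat subgroup of height one. The quotient $G'$ of $G$ by this subgroup is semi-abelian, and there is an exact sequence
$$0\to\mathfrak h\to\operatorname{Lie}G\to\operatorname{Lie}G'\to F^*\mathfrak h\to0.$$
Thus $\deg\omega_{G'}=\deg\omega|_C-(p-1)\deg\mathfrak h$. The Hodge line bundle of any semi-abelian scheme over $C$ has non-negative degree: apply [FC, V.2.1] after dividing by the generic toric part, which contributes degree zero. ∎

## 3. Proof of Theorem 1.1

Let $\mathcal C=\omega^k(-D)$ on $\overline{\mathcal A}_{g,n}$, with $k>g+1$. By Kawamata–Viehweg vanishing on the generic fibre, the groups $H^i(\mathcal C)$ are finite for $i>0$. The universal coefficient theorem shows that $\beta$ is injective and gives
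$$\operatorname{coker}\beta=\operatorname{Tor}_1(H^1(\mathcal C),M),\qquad 0\to H^i(\mathcal C)/p\to H^i(X,\mathcal C)\to H^{i+1}(\mathcal C)[p]\to0.\tag{3}$$
It is therefore enough to show that $H^{d-1}(X,\omega^{g+1-k})=0$ under either condition of the theorem. Under condition 1 this is Proposition 2.2. Under condition 2 it follows from the next statement.

**Theorem 3.1.** *If $0\le j<d$ and $m>3u_pj$, then $H^j(X,\omega^{-m})=0$.*

The proof occupies the rest of this section. We first pass to the perfection of $X$, at the cost of tensoring with differential forms. We then resolve these forms by line bundles whose weights grow linearly.

### 3.1. Passage to the perfection

Let $\mathbb X=\varprojlim_F X$. For a bundle $W$ on $\mathbb X$ and $e\in\mathbb Z$, put $W^{(e)}=(F^e)^*W$. If $W$ comes from $X$, then $H^j(\mathbb X,W)=\varinjlim H^j(X,(F^e)^*W)$. Line bundles on $\mathbb X$ have powers with exponents in $\mathbb Z[1/p]$, and other real powers are understood in $\operatorname{Pic}\otimes\mathbb R$. Serre duality and Serre vanishing give
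$$H^j(\mathbb X,N^{-1})=0\qquad\text{for } N \text{ ample and } j<d.\tag{4}$$

**Lemma 3.2.** *Let $W$ be a bundle on $X$ with $H^j(X,W)\neq0$. Let $\Delta$ be a divisor supported on $D$ with coefficients in $\mathbb Z[1/p]\cap[0,1)$. Then*
$$H^{j'}\Big(\mathbb X,\ \bigotimes_\nu(\Omega^{b_\nu})^{(-e_\nu)}\otimes W(\Delta)\Big)\ne0$$
*for some integers $j',b_\nu,e_\nu\ge0$ with $j'+\sum b_\nu\le j$. The product may be empty.*

*Proof.* Put $W_e=(F^e)^*W(\lfloor p^e\Delta\rfloor)$. Then $W_{e+1}=(F^*W_e)(B)$ with $0\le B\le(p-1)D$. The de Rham complex $F_*(W_{e+1}\otimes\Omega^\bullet)$ has cohomology sheaves $W_e\otimes\Omega^i$. Indeed, allowing poles of order less than $p$ adds no monomial whose exponents are all divisible by $p$.

The transition map factors as
$$H^j(W_e)\to\mathbb H^j(W_{e+1}\otimes\Omega^\bullet)\to H^j(W_{e+1}).$$
If all transition maps are injective, the empty product works. Otherwise, for some $e$ and some $i\ge1$, one of the groups $H^{j-i-1}(W_e\otimes\Omega^i)$ and $H^{j-i}(W_{e+1}\otimes\Omega^i)$ is nonzero. Let $e'$ be $e$ or $e+1$ accordingly. Apply induction on $j$ to $W_{e'}\otimes\Omega^i$ and the fractional part of $p^{e'}\Delta$, then pull back by $F^{-e'}$. ∎

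### 3.2. Linear resolutions

Put $u=u_p$. Fix an ample line bundle $\mathcal L$ on $\mathbb X$ such that $\mathcal L\omega^{-1}$ is ample.

For a bundle $W$ on $\mathbb X$ and an integer $a\ge0$, let $r_a(W)$ be the infimum of the real numbers $r$ with the following property.

> For every bundle $\mathcal F$ and every $j\le a$ with $H^j(\mathbb X,W^\vee\otimes\mathcal F)\neq0$, there are an integer $0\le s\le j$ and a line bundle $N$ such that $H^{j-s}(\mathbb X,N\otimes\mathcal F)\ne0$ and $\mathcal L^{r+su}\otimes N^{-1}$ is ample.

This is a variant of Castelnuovo–Mumford regularity, and it is non-decreasing in $a$. The following rules come directly from the definition.

- **(R1)** $r_a(W\otimes W')\le r_a(W)+r_a(W')$. For a filtered bundle, $r_a$ is at most its maximum on the graded pieces.
- **(R2)** $r_a(W^{(-1)})\le r_a(W)/p$.
- **(R3)** If $\cdots\to C_1\to C_0\to W\to0$ is an exact sequence of bundles, then $r_a(W)\le\max_{0\le s\le a}\big(r_{a-s}(C_s)-su\big)$.
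- **(R4)** $r_a(N)\le0$ for a nef line bundle $N$. For $t\ge0$ we have $r_a(\mathcal L^{-t})\le t$ and $r_a(\omega^{-t})\le t$.

Every bundle has a resolution by sums of line bundles, so $r_a(W)<+\infty$.

**Lemma 3.3.** *Let $\varepsilon:U\to\mathcal O$ be a surjection of bundles. Let $\phi:C\to W$ and $\sigma:U\otimes W\to C$ satisfy $\phi\sigma=\varepsilon\otimes1$. If $a=0$ or $r_{a-1}(U)\le u$, then $r_a(W)\le r_a(C)$.*

*Proof.* The map $\phi$ is surjective; let $Z$ be its kernel. The map $\phi'=\varepsilon\otimes1-\sigma(1\otimes\phi)$ sends $U\otimes C$ to $Z$. Its restriction to $U\otimes Z$ is $\varepsilon\otimes1$. So the hypotheses hold again for $\phi':U\otimes C\to Z$. Iterating gives a resolution of $W$ with terms $U^{\otimes s}\otimes C$. Now apply (R1) and (R3). ∎

The maps in this lemma can be twisted by Frobenius, and $W$ and $C$ can be tensored with the same bundle.

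Our main example comes from the surjection $H^{(-1)}\to E$ given by the conjugate filtration. Take
$$U=(\Lambda^gH)^{(-1)}\omega^{-1},\qquad C=(\Lambda^iH)^{(-1)},\qquad W=\Lambda^iE.\tag{5}$$
The maps $\varepsilon$ and $\phi$ are the projections. The map $\sigma$ contracts $(\Lambda^gH)^{(-1)}$ with $\Lambda^iE\,\omega^{-1}=\Lambda^{g-i}E^\vee$. The identity $\phi\sigma=\varepsilon\otimes1$ is the functoriality of contraction.

On the other hand, the Hodge filtration gives $\Lambda^iH$ a filtration with graded pieces
$$\Lambda^bE\otimes\Lambda^{i-b}E^\vee=\Lambda^bE\otimes\Lambda^{g-i+b}E\,\omega^{-1}.\tag{6}$$
Combining (5) and (6) doubles the number of factors and divides their size by $p$. For odd $p$ this is a contraction. For $p=2$ we need a way to stop the process, which the Steinberg module provides. That module is used for related positivity questions in [Al2].

**Lemma 3.4.** *Let $p=2$, and let $W$ be a tensor product of $b$ exterior powers of $E$. If $e\ge0$ and $3(g-1)2^{-e}\le u$, then*
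$$r_a(W^{(-e)})\le2^{-e}\big(b+3(g-1)\big).$$

*Proof.* By the characteristic-free Pieri rule, $W$ is filtered by Schur bundles $S_\lambda E$ with $\lambda_1\le b$. So it suffices to treat $S_\lambda E$.

Let $\delta=(g-1,\dots,1,0)$ and $q=2^f$, and put $T_\lambda=(S_{(q-1)\delta+q\lambda}E)^{(-f)}$. The Andersen–Haboush isomorphism [J, II.3.19] and the self-duality of the Steinberg module give
$$T_\lambda\simeq T_0\otimes S_\lambda E,\qquad T_0^\vee\simeq T_0\,\omega^{-(g-1)(1-1/q)}.$$

Let $h:Y\to X$ be the flag bundle of $E$, with line bundles $\mathcal O(\mu)$ satisfying $h_*\mathcal O(\mu)=S_\mu E$. For a partition $\mu$, the bundle $\mathcal O(\mu)$ is a product of $\mu_1$ determinants of tautological quotients. So $\mathcal O(\mu)\omega^{\mu_1}$ is nef, by Lemma 2.3. Put $t=g-1+\lambda_1$. As $\mathcal O(\delta+\lambda)$ is relatively ample and $\mathcal L\omega^{-1}$ is ample, the class $A=\mathcal O(\delta+\lambda)\otimes\mathcal L^t$ is ample on $Y$.

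For large $q$ we have
$$(T_\lambda\otimes\mathcal L^t)^{(f)}=h_*\big(A^q\otimes\mathcal O(-\delta)\big).$$
By Serre vanishing, the Castelnuovo–Mumford regularity of this bundle on $X$ tends to $-\infty$. Each successive syzygy raises regularity by at most a constant depending only on the polarized variety [Ar, §3]. Hence, for large $q$, this bundle has a resolution whose first $a+1$ terms are sums of ample line bundles. This gives $r_a(T_\lambda)\le g-1+\lambda_1$.

Now put $U'=T_0^\vee\otimes T_0$ and $C'=U'\otimes S_\lambda E=T_0^\vee\otimes T_\lambda$. Then $r_a(U')\le3(g-1)$ and $r_a(C')\le3(g-1)+b$. Apply Lemma 3.3 to the pullbacks of these bundles by $F^{-e}$, with $\varepsilon$ the trace, $\phi=\varepsilon\otimes1$ and $\sigma=1$. ∎

**Proposition 3.5.** *One has $r_a(\Lambda^iE^\vee)\le u$ for all $a$ and $i$.*

*Proof.* Since $\Lambda^iE^\vee=\Lambda^{g-i}E\,\omega^{-1}$, it suffices to show that $r_a(\Lambda^iE)\le u-1$ for all $i$. Let $U$ be as in (5).

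*Suppose that $p$ is odd.* Put $\rho_a=\max_i r_a(\Lambda^iE)$. By (6), $r_a(\Lambda^iH)\le2\rho_a+1$. We prove that $\rho_a\le1/(p-2)=u-1$ by induction on $a$. If $a>0$, the induction hypothesis gives
$$r_{a-1}(U)\le1+\frac{2\rho_{a-1}+1}{p}\le u.$$
Lemma 3.3 then gives $\rho_a\le(2\rho_a+1)/p$. As $\rho_a<+\infty$, the bound follows.

*Suppose that $p=2$.* Let $\rho_a(e)$ be the maximum of $r_a(W^{(-e)})$ over the tensor products $W$ of $2^e$ exterior powers of $E$. Put $e_0=\lceil\log_2 6g\rceil$, so that $(5+e_0)/2\le u$. We prove by induction on $a$ that
$$\rho_a(e)\le\frac{3+e_0-e}{2}\qquad(0\le e\le e_0).$$
For $e=e_0$ this follows from Lemma 3.4. If $a>0$, then (6) and the induction hypothesis give
$$r_{a-1}(U)\le\tfrac32+\rho_{a-1}(1)\le\frac{5+e_0}{2}\le u.$$
The same bound holds for every $U^{(-e)}$, by (R2). We may therefore apply Lemma 3.3 to the $2^e$ factors in turn, replacing each $(\Lambda^iE)^{(-e)}$ by $(\Lambda^iH)^{(-e-1)}$. By (6), the resulting bundle is filtered by bundles $W'^{(-e-1)}\omega^{-1/2}$, where $W'$ has $2^{e+1}$ factors. Hence $\rho_a(e)\le\rho_a(e+1)+\frac12$, which completes the induction. In particular $\rho_a(0)\le u-1$. ∎

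**Lemma 3.6.** *Let $e\ge0$, and suppose that $H^j(\mathbb X,(\Omega^b)^{(-e)}\otimes\mathcal F)\neq0$. Then there are an integer $0\le s\le b$ and a bundle $W$ such that $H^{j+s}(\mathbb X,W^\vee\otimes\mathcal F)\ne0$ and $r_a(W)\le2bu$ for all $a$.*

*Proof.* By (R2) we may take $e=0$. The dual $T$ of $\Omega^1=S^2E$ is the kernel of the surjection from $P=E^\vee\otimes E^\vee$ to $P'=\Lambda^2E^\vee$. The following Koszul complexes are exact:
$$0\to\Lambda^bT\to\Lambda^bP\to\Lambda^{b-1}P\otimes P'\to\cdots\to S^bP'\to0,$$
$$0\to\Lambda^iP\to\Lambda^{i-1}P\otimes P\to\cdots\to S^iP\to0\qquad(i\ge1).$$
Dualize them, and use the second repeatedly to eliminate the exterior powers of $P$. We obtain the required nonvanishing with $0\le s\le b$ and $W$ a tensor product of symmetric powers of $P$ and $P'$, of total degree $2b$ in $E^\vee$.

The bundle $S^iP$ is filtered by bundles $S_\lambda E^\vee\otimes S_\lambda E^\vee$ with $|\lambda|=i$ [ABW]. The bundle $S^iP'$ is filtered by bundles $S_\lambda E^\vee$ with $|\lambda|=2i$ [Bo]. Each $S_\lambda E^\vee$ has a finite left resolution by sums of tensor products of exterior powers of $E^\vee$, of total degree $|\lambda|$ [AB]. Such a product has at most $|\lambda|$ nontrivial factors. So Proposition 3.5 and (R1), (R3) give $r_a(S_\lambda E^\vee)\le|\lambda|u$, and hence $r_a(W)\le2bu$. ∎

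### 3.3. End of the proof

Suppose that $j<d$, $m>3uj$ and $H^j(X,\omega^{-m})\neq0$. Choose $c$ with $3uj<c<m$. For a small positive $\epsilon\in\mathbb Z[1/p]$, put
$$\mathcal L=\omega^{1+\epsilon}(-\epsilon^2D'),\qquad\Delta=m\epsilon^2D'.$$
By 2.1(b), the classes $\mathcal L$, $\mathcal L\omega^{-1}$ and $\omega^m(-\Delta)\otimes\mathcal L^{-c}$ are ample. The coefficients of $\Delta$ are less than 1.

Apply Lemma 3.2, and then apply Lemma 3.6 to each factor. We obtain a bundle $W$ with $r_j(W)\le2uj$ and an integer $j''\le j$ such that
$$H^{j''}\big(\mathbb X,W^\vee\otimes\omega^{-m}(\Delta)\big)\neq0.$$
By the definition of $r_j$, there is a line bundle $N$ such that $\mathcal L^c\otimes N^{-1}$ is ample and $N\otimes\omega^{-m}(\Delta)$ has nonzero cohomology in some degree at most $j$. But the inverse of $N\otimes\omega^{-m}(\Delta)$ is ample, which contradicts (4). This proves Theorem 3.1, and with it Theorem 1.1. ∎

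## 4. The case of genus three

We now prove Theorem 1.3, so $g=p=3$ and $d=6$. We construct a nonzero class in $H^1(X,\Omega^3\omega^{-2})$. The conjugate spectral sequence will carry it to a nonzero class in $H^5(X,\omega^{-2})$.

### 4.1. A class of degree one

Let $\mathfrak s$ be the quotient of $\mathfrak{sl}_3$ by the scalars. It is a simple $\mathrm{GL}_3$-module of dimension 7, and it remains simple for $\mathrm{SL}_3(\mathbb F_3)$.

The module $\Lambda^3S^2$ has the character of $S_{(4,1,1)}\oplus S_{(3,3,0)}$. These two summands are $S^3$ and its dual, up to powers of $\det$. The composition factors of $S^3$ are the Frobenius twist of the standard module and $\mathfrak s\otimes\det$. Hence $\Omega^3\omega^{-2}$ has a filtration with graded pieces
$$F^*E\,\omega^{-1},\qquad F^*E^\vee\omega,\qquad\mathfrak s(E),\qquad\mathfrak s(E).\tag{7}$$
Each has degree zero and no $\mathrm{SL}_3(\mathbb F_3)$-invariants. By Lemma 2.1, none has a nonzero section.

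**Lemma 4.1.** *One has $H^0(X,\Omega^3\omega^{-2})=0$, and $H^0(X,\mathcal O_X)$ injects into $H^1(X,\Omega^3\omega^{-2})$.*

*Proof.* The first assertion follows from (7). For the second, let $e_1,e_2,e_3$ be the standard basis, and put $x_{ij}=e_ie_j$. The vector $x_{11}\wedge x_{12}\wedge x_{13}$ is a highest weight vector of weight $(4,1,1)$. It generates a quotient of the corresponding Weyl module. That Weyl module has length two. Its socle is $\mathfrak s\otimes\det^2$, and the weights of its head are the permutations of $(4,1,1)$.

The operator $e_2\,\partial/\partial e_1$ sends this vector to
$$x_{11}\wedge x_{22}\wedge x_{13}+x_{11}\wedge x_{12}\wedge x_{23},$$
which is nonzero of weight $(3,2,1)$. So the Weyl module embeds, and $\mathfrak s(E)$ is a subbundle of $\Omega^3\omega^{-2}$. The quotient has no nonzero section by (7). Thus $H^1(\mathfrak s(E))$ injects into $H^1(\Omega^3\omega^{-2})$.

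The trace gives an exact sequence $0\to\mathfrak s\to\mathfrak{pgl}_3\to\mathbb F_3\to0$. A matrix fixed modulo scalars by $\mathrm{SL}_3(\mathbb F_3)$ defines an additive character of this perfect group, so it is itself scalar. By Lemma 2.1, $\mathfrak{pgl}_3(E)$ has no nonzero section. Hence $H^0(\mathcal O_X)$ injects into $H^1(\mathfrak s(E))$. ∎

### 4.2. Vanishing for lower twists

**Lemma 4.2.** *Let $N$ be one of $\mathcal O_X$, $E^\vee$, $E\omega^{-1}$, $\mathfrak s(E)\omega^{-1}$. Then $H^1(X,N\omega^{-m})=0$ for all $m\ge1$.*

*Proof.* These bundles are obtained from $E^\vee$ by the simple $\mathrm{GL}_3$-modules of highest weights $\lambda=0$, $(1)$, $(1,1)$, $(2,1)$. Let $V$ be the simple $\mathrm{Sp}_6$-module of highest weight $\lambda$. Under the Siegel Levi subgroup, it is a sum of pieces $V_w$ of degree $w$, with $|w|\le|\lambda|\le3$. The lowest piece satisfies $V_{-|\lambda|}(E)=N$ [J, II.2.11].

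Let $\mathfrak u$ be the nilradical that lowers degrees. Since $\lambda$ is restricted, $V$ is simple under $\mathfrak{sp}_6$ [J, II.3.15]. A vector of $V_w$ killed by $\mathfrak u$ generates a Lie submodule contained in degrees at least $w$. Therefore $V^{\mathfrak u}=V_{-|\lambda|}$.

The bundle $V(H)$ has a logarithmic connection. Its conjugate filtration is horizontal, with graded pieces $F^*V_w(E)$ and first step $F^*N$. Consider the maps
$$H^1(N\omega^{-m})\to\mathbb H^1(F^*N\,\omega^{-3m}\otimes\Omega^\bullet)\to\mathbb H^1(V(H)\,\omega^{-3m}\otimes\Omega^\bullet).$$
The first is injective, because $N\omega^{-m}$ is the zeroth cohomology sheaf of the middle complex. The second is injective, because no $F^*V_w(E)\omega^{-3m}$ has a nonzero section. Indeed its degree $3w-9m$ is negative unless $w=3$ and $m=1$. In that case the bundle is $F^*\mathfrak s(E)$, and Lemma 2.1 still applies.

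Filter the last complex by the Hodge filtration. By Kodaira–Spencer, the associated graded complex is the twist by $\omega^{-3m}$ of the complex of bundles attached to $V\otimes\Lambda^\bullet\mathfrak u^\vee$, with its Lie algebra differential. Its $\mathcal H^0$ is $N\omega^{-3m}$. Its $\mathcal H^1$ is a sum of bundles of degree at most $5-9m<0$, so it has no nonzero section.

Consequently $H^1(N\omega^{-3m})=0$ implies $H^1(N\omega^{-m})=0$. We conclude by (1). ∎

**Proposition 4.3.** *One has $\mathbb H^a(X,\mathcal K\omega^{-2})=0$ for $a\le4$.*

*Proof.* By Lemma 4.2 and the Hodge filtration,
$$H^1(H\omega^{-t})=H^1(\Lambda^2H\,\omega^{-t})=0\qquad(t\ge2).$$
Here we use that $E\otimes E^\vee$ has composition factors $\mathcal O_X$, $\mathfrak s(E)$, $\mathcal O_X$.

Let $m\ge6$. We claim that $H^1(\Omega^3\omega^{-m})=0$. By (7), there are three bundles to consider.

- The bundle $\mathfrak s(E)\omega^{2-m}$ is covered by Lemma 4.2.
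- The bundle $F^*E^\vee\omega^{3-m}$ embeds in $H\omega^{3-m}$, with quotient of negative degree.
- The bundle $F^*E\,\omega^{1-m}=\Lambda^2(F^*E^\vee)\,\omega^{4-m}$ embeds in $\Lambda^2H\,\omega^{4-m}$. The quotient has graded pieces $F^*(E^\vee\otimes E)\,\omega^{4-m}$ and $F^*(\Lambda^2E)\,\omega^{4-m}$. The first has negative degree. The second has degree $18-3m\le0$ and no $\mathrm{SL}_3(\mathbb F_3)$-invariants.

The quotients in the last two cases have no nonzero section, by Lemma 2.1. This proves the claim. The same lemma gives $H^0(\Omega^3\omega^{-m})=H^0(\Omega^4\omega^{-m})=0$.

Let $P(m)$ be the statement that $H^j(\Omega^i\omega^{-m})=0$ whenever $i+j\le4$. The statement $P(3m)$ implies $\mathbb H^{\le4}(\mathcal K\omega^{-m})=0$. If $m\ge6$, we also have $\mathbb H^{\le3}(\tau_{\ge3}\mathcal K\omega^{-m})=0$, so $\mathbb H^{\le4}(\tau_{\le2}\mathcal K\omega^{-m})=0$. By (2), this gives the cases $i\le2$ of $P(m)$. The cases $i=3,4$ were proved above.

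Thus $P(3m)$ implies $P(m)$ for $m\ge6$. By (1), $P(6)$ holds, and the proposition follows. ∎

### 4.3. A truncation of the de Rham complex

Without boundary, the next lemma is a case of a theorem of Drinfeld, proved in [BL] and [LM]; see also [AS]. We include a proof for the logarithmic case. It adapts the $p$-curvature viewpoint of Bhatt and Vologodsky described in [P2].

**Lemma 4.4.** *The complex $\Omega^3[-3]$ splits off from $\tau_{[1,3]}\mathcal K$.*

*Proof.* Let $\mathcal P$ be the algebra of the logarithmic divided power envelope of the diagonal in $X\times X$ [Ka, §§5–6], and let $\mathcal R^\bullet$ be its logarithmic de Rham complex. Choose local coordinates $t_i$ such that the forms $\eta_i=d\log t_i$ are a basis of $\Omega^1$. Then $\mathcal P=\mathcal O_X\langle\xi_1,\dots,\xi_d\rangle$, where $1+\xi_i=p_2^*t_i/p_1^*t_i$.

The two projections agree on $p$-th powers, through which we let $\mathcal O_X$ act. By the divided power Poincaré lemma, $p_1^*$ and $p_2^*$ are $\mathcal O_X$-linear quasi-isomorphisms $\mathcal K\to\mathcal R^\bullet$.

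The $p$-curvature of $\mathcal P$ along the second factor defines a map of complexes
$$\psi:\mathcal R^\bullet\to\mathcal R^\bullet\otimes\Omega^1,\qquad \psi=\sum_i(\partial/\partial\xi_i)^p\otimes\eta_i\ \text{ locally}.$$
It satisfies $\psi p_1^*=\psi p_2^*=0$, so both projections lift to $\operatorname{Cone}(\psi)[-1]$. The lift of $p_1^*$ identifies this complex with $\mathcal K\oplus(\mathcal K\otimes\Omega^1[-1])$ in the derived category. The second component of the lift of $p_2^*$ is then a morphism
$$\gamma:\mathcal K\to\mathcal K\otimes\Omega^1[-1].$$
If $\eta$ is closed and $p_2^*\eta-p_1^*\eta=db$, then $\gamma[\eta]=\pm[\psi b]$.

For $\eta=\eta_i$, take
$$b_i=\log(1+\xi_i)=\sum_{s=1}^p(-1)^{s-1}(s-1)!\,\xi_i^{[s]},$$
so that $\psi b_i=-1\otimes\eta_i$. For $\eta=\eta_{i_1}\cdots\eta_{i_a}$, take
$$b=\sum_s(-1)^{s-1}\,b_{i_s}\,p_2^*(\eta_{i_1}\cdots\eta_{i_{s-1}})\,p_1^*(\eta_{i_{s+1}}\cdots\eta_{i_a}).$$
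This shows that $\mathcal H^a(\gamma)$ is, up to sign, the comultiplication $\Omega^a\to\Omega^{a-1}\otimes\Omega^1$.

Now truncate $\gamma$, apply (2), project, and take wedge products:
$$\tau_{\le3}\mathcal K\to(\tau_{\le2}\mathcal K)\otimes\Omega^1[-1]\to\Omega^1[-1]\oplus\Omega^2[-2].$$
The composite factors through $\tau_{[1,3]}\mathcal K$. On $\mathcal H^a$, for $a=1,2$, it is multiplication by $\pm a$, which is a unit. So $\tau_{[1,2]}\mathcal K\to\tau_{[1,3]}\mathcal K$ has a retraction. ∎

### 4.4. Proof of Theorem 1.3

Proposition 4.3 gives $\mathbb H^4(\tau_{\le3}\mathcal K\omega^{-2})=0$, because this group injects into $\mathbb H^4(\mathcal K\omega^{-2})$.

By Lemma 4.1, $H^0(\Omega^3\omega^{-2})=0$. Hence $\mathbb H^4(\tau_{\le2}\mathcal K\omega^{-2})$ injects into $\mathbb H^4(\tau_{\le3}\mathcal K\omega^{-2})$, and so vanishes. By (2), we get $H^4(X,\omega^{-2})=0$.

Next, twist the triangle $\mathcal O_X\to\tau_{\le3}\mathcal K\to\tau_{[1,3]}\mathcal K$ by $\omega^{-2}$. Together with Lemmas 4.1 and 4.4, it gives injections
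$$H^0(X,\mathcal O_X)\hookrightarrow H^1(X,\Omega^3\omega^{-2})\hookrightarrow\mathbb H^4(X,\tau_{[1,3]}\mathcal K\omega^{-2})\hookrightarrow H^5(X,\omega^{-2}).$$

For $\mathcal C=\omega^6(-D)$, Serre duality now yields
$$H^2(X,\mathcal C)=0,\qquad\dim H^1(X,\mathcal C)\ge\dim H^0(X,\mathcal O_X).$$
By (3), the finite group $H^2(\mathcal C)$ has no 3-torsion, so $H^1(\mathcal C)/3=H^1(X,\mathcal C)$. Since $H^1(\mathcal C)$ is finite, $H^1(\mathcal C)[3]$ has the same dimension. By (3) again, this group is the cokernel of $\beta$. ∎

## References

- [AB] K. Akin, D. Buchsbaum, *Characteristic-free representation theory of the general linear group II*, Adv. Math. 72 (1988).
- [ABW] K. Akin, D. Buchsbaum, J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982).
- [Al1] T. Alexandre, *Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic*, Algebra Number Theory 19 (2025); corrected version arXiv:2202.06691.
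- [Al2] T. Alexandre, *Positivity, plethysm and hyperbolicity of Siegel varieties in positive characteristic*, arXiv:2206.05804.
- [An] F. Andreatta, *On two mod $p$ period maps: Ekedahl–Oort and fine Deligne–Lusztig stratifications*, arXiv:2103.12361.
- [Ar] D. Arapura, *Frobenius amplitude and strong vanishing theorems for vector bundles*, Duke Math. J. 121 (2004).
- [AS] P. Achinger, J. Suh, *Some refinements of the Deligne–Illusie theorem*, arXiv:2003.09857.
- [BL] B. Bhatt, J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.
- [Bo] G. Boffi, *On some plethysms*, Adv. Math. 89 (1991).
- [DI] P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).
- [EV] H. Esnault, E. Viehweg, *Lectures on vanishing theorems*, Birkhäuser, 1992.
- [FC] G. Faltings, C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.
- [GK] W. Goldring, J.-S. Koskivirta, *Strata Hasse invariants, Hecke algebras and Galois representations*, Invent. Math. 217 (2019).
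- [GM] A. Ghitza, S. Mullane, *Cohomological vanishing on Siegel modular varieties and applications to lifting Siegel modular forms*, arXiv:1403.2451.
- [J] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., AMS, 2003.
- [Ka] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic analysis, geometry, and number theory, Johns Hopkins, 1989.
- [Kz] N. Katz, *$p$-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350 (1973).
- [L] K.-W. Lan, *Higher Koecher's principle*, Math. Res. Lett. 23 (2016).
- [La] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).
- [LM] S. Li, S. Mondal, *On endomorphisms of the de Rham cohomology functor*, arXiv:2109.04303.
- [LS] K.-W. Lan, J. Suh, *Liftability of mod $p$ cusp forms of parallel weights*, Int. Math. Res. Not. (2011).
- [P1] A. Petrov, *Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator*, preprint, 2023.
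- [P2] A. Petrov, *Decomposition of de Rham complex for quasi-$F$-split varieties*, arXiv:2502.13356.
- [R] D. Rössler, *On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II*, Algebra Number Theory 14 (2020).
- [St] B. Stroh, *Relèvement de formes modulaires de Siegel*, arXiv:0812.3231.
- [Y] X. Yuan, *Positivity of Hodge bundles of abelian varieties over function fields*, Compos. Math. 157 (2021).
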